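\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\vhi{\varphi}
\def\chu{\check u}
\def\bC{{\bf C}}
\def\EE{{\cal E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PROOF}{\noindent{\it Proof.\ \ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\title{Non-uniqueness of $p$-tupling fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Epstein's $p$-tupling equation depends on a parameter $\nu\in[1,2]$ which
interpolates between interval maps and critical circle maps. He conjectured
that its solution is unique and analytic in the parameters. We disprove both
statements for every degree $r>1$ of the critical point. For all $\nu<2$ close
enough to $2$ and all large $p$ there are at least three solutions. For large
$p$ no continuous branch of solutions, parametrized by $\nu$, joins the
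interval case to the circle case. In the interval case itself we prove
uniqueness for every $r>1$ and all sufficiently large $p$.
\end{abstract}

\section{Introduction}

The functional equation
\begin{equation}
u={1\over\lambda^\nu}\,u\circ\lambda^{\nu-1}\circ\chu^p\circ\lambda ,
\qquad \chu(z)=u(-z),\quad 0<\lambda<1,
\label{main}
\end{equation}
contains two fixed point problems of one-dimensional dynamics. For $\nu=1$, $u$
is an inverse branch of an even unimodal map fixed by the $(p+1)$-tupling
operator. For $\nu=2$, the equation describes self-similar critical circle maps
with rotation number $[p,p,\dots]$. One requires $u^r$ to be analytic with a
simple zero at $1$, where the real number $r>1$ is the degree of the critical
point.

Epstein \cite{E} proved that (\ref{main}) has an anti-Herglotz solution for all
$\nu\in[1,2]$, $r>1$ and $p\ge1$. This extended earlier work on $p=1$ (see
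\cite{EE}); existence for $\nu=1$ also follows from Martens \cite{M}. In the
introduction of \cite{E} he conjectured, on theoretical and numerical evidence,
that there is exactly one such solution for each of these values, and that it
depends analytically on them. The interval and circle fixed points would then be
the two ends of one analytic family.

The uniqueness results in the literature concern the two ends. For $\nu=1$ they
come from the renormalization theory for even integer $r$ \cite{S,Ly,AL}, and
for $\nu=2$ from the theory for odd integer $r$ \cite{dFdM,Y}. Both theories
have been extended to nearby values of $r$ \cite{CS,GY1,GY2}. For $\nu=1$, $r=2$
and large $p$, a hyperbolic fixed point was constructed perturbatively in
\cite{EEW}. We know of no earlier result on the number of solutions for
$1<\nu<2$. For Lorenz maps, Martens and Winckler \cite{MW} found bounded and
degenerate geometry within one topological class; there the degenerate maps are
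not fixed points.

We show that the conjecture is false for every $r>1$, including $r=2$ and $r=3$.
There is a number $\nu_1(r)<2$ such that, for $\nu_1\le\nu<2$ and $p$ at least a
constant times $1/(2-\nu)$, equation (\ref{main}) has three solutions in
Epstein's class (Theorem \ref{three}). The conjecture cannot be repaired by
selecting one of them: for large $p$, no choice of a solution is continuous in
$\nu\in[1,2]$ (Theorem \ref{nobranch}). On the other hand, uniqueness does hold
at $\nu=1$ for every $r>1$ once $p$ is large (Theorem \ref{unique}). We do not
decide uniqueness for general $r$ at $\nu=2$, or at $\nu=1$ for small $p$. In
particular our results neither prove nor contradict universality for interval or
circle maps of arbitrary real degree.

The mechanism is as follows. The equation forces $\chu$ to carry $\lambda$ to
$\lambda^{1-\nu}$ in $p$ steps, and it forces a certain derivative along this
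orbit to equal $\lambda^{r\nu}$. The function $\chu$ has a branch point at
$1/\lambda$, so the position of the end of the orbit relative to this point is
measured by $\lambda^{2-\nu}$. If $\lambda^{2-\nu}$ is small, every step
contracts in logarithmic coordinates, and the derivative is exponentially small
in $p$. If $\lambda^{2-\nu}$ is close to $1$, the last step has a definite
length, and the derivative has a lower bound independent of $p$. For $\nu$
slightly below $2$, both situations occur at small values of $\lambda$. Each
gives rise to a solution, and a further solution lies between them.

Section 2 recalls some facts about Herglotz functions, and Section 3 states the
results. In Section 4 we define a renormalization operator in which $\lambda$ is
a free parameter. The main estimates are in Section 5. The three theorems are
proved in Sections 6, 7 and 8.

\section{Notations and preliminaries}

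1. Let $\bC_\pm$ be the open upper and lower half-planes, and
$\Omega(A,B)=\bC_+\cup\bC_-\cup(A,B)$. A function $F$ holomorphic in
$\Omega(A,B)$ is a Herglotz function if $F(\bar z)=\overline{F(z)}$ and
$F(\bC_+)\subset\overline{\bC_+}$. In that case $-F$ is called anti-Herglotz. We
write $F[x,y]=(F(x)-F(y))/(x-y)$ and $F[x,x]=F'(x)$. By the Herglotz
representation \cite{D}, there are a constant $c\ge0$ and a positive measure
$\rho$ such that
\begin{equation}
F[x,y]=c+\int_{{\bf R}\setminus(A,B)}{d\rho(t)\over(t-x)(t-y)} .
\label{rep}
\end{equation}
Comparing the kernels, we find for non-constant $F$, $A<x\le x'<B$ and
$y\in(A,B)$,
\begin{equation}
{B-x'\over B-x}\ \le\ {F[x,y]\over F[x',y]}\ \le\ {x'-A\over x-A}\ .
\label{koebe}
\end{equation}
The same inequalities hold for anti-Herglotz functions.

\medskip\noindent
2. For $\lambda,a\in(0,1)$, let $\EE(\lambda,a)$ be the set of anti-Herglotz
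functions $\psi$ on $\Omega(-1/\lambda,1/a)$ with $\psi(0)=1$ and $\psi(1)=0$.
Taking $y=1$ and $s=1/t$ in (\ref{rep}) shows that these are exactly the
functions
\begin{equation}
\psi(z)=(1-z)\int_{[-\lambda,a]}{d\pi(s)\over1-sz},
\qquad\pi\ \hbox{a probability measure}.
\label{pi}
\end{equation}
The germ of $\psi$ at $0$ determines the moments of $\pi$, hence $\pi$ itself.
For $0<y<1/\lambda$, (\ref{pi}) gives the following bounds, also used in
\cite{E}:
\begin{equation}
{1+y\over1+ay}\le\psi(-y)\le{1+y\over1-\lambda y},
\label{val}
\end{equation}
\begin{equation}
{y\,(1-a)\over(1+y)(1+ay)}\le-{y\,\psi'(-y)\over\psi(-y)}
\le{y\,(1+\lambda)\over(1+y)(1-\lambda y)} .
\label{der}
\end{equation}
For $0\le z<1$ it gives $\psi(z)\le(1-z)/(1-az)$. We abbreviate
$\EE_\lambda=\EE(\lambda,(1+\lambda)/2)$.

\medskip\noindent
3. Suppose that a non-constant Herglotz function $F$ maps $\Omega(A,B)$ into
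$\Omega(A',B)$, where $A'>A$, and fixes a real point $x_0$. By Schwarz's lemma
its iterates converge to $x_0$, uniformly on compact subsets of $\Omega(A,B)$.
Since $F$ is increasing on $(A,B)$, it maps into itself every subinterval
containing $x_0$.

\section{Precise statement of the results}

We use the definition of \cite[Section 3]{E} without change. Given $\nu$, $r$ and
$p$, a {\it solution} consists of numbers $\lambda,z_1\in(0,1)$ and a function
$\psi\in\EE(\lambda,a)$, for some $a\in(0,1)$, such that
\begin{equation}
\psi(z)=\lambda^{-r\nu}\,\psi\big(\lambda^{\nu-1}\chu^p(\lambda z)\big)
\qquad\forall z\in\Omega(-1/\lambda,1/a).
\label{sol}
\end{equation}
Here $u=z_1\lambda^{1-\nu}\psi^{1/r}$ on $\Omega(-1/\lambda,1)$ and
$\chu(z)=u(-z)$. The function $u$ is then anti-Herglotz and satisfies
(\ref{main}).

The following constants depend only on $r$. We have not tried to optimize them.
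\begin{equation}
\begin{gathered}
\eta={\sqrt r-1\over\sqrt r+1},\qquad
\delta={1\over2}\,(9600\,r^3)^{-r/(r-1)},\qquad
\lambda_*=\min\Big\{{1\over8},\ \Big({\delta\over400\,r}\Big)^{1/(r-1)}\Big\},\\
\nu_1=2-{\log(1-\delta)\over\log\lambda_*},\qquad
C_r={2(2r-1)\log(1/\eta)\over\log r}.
\end{gathered}
\label{const}
\end{equation}
They satisfy $0<\eta<1-\delta$, $1<\nu_1<2$ and $\lambda_*^{2-\nu_1}=1-\delta$.

\begin{theorem}\label{three}
Let $r>1$ and $\nu_1\le\nu<2$, and let $p\ge\max\{2,\ C_r/(2-\nu)\}$ be an
integer. Then there are at least three solutions. Their scaling factors
$\lambda_{\rm I}<\lambda_{\rm II}<\lambda_{\rm III}$ satisfy
\[
\lambda_{\rm I}^{\,r\nu-1}\le r^{-p/2},\qquad
\eta<\lambda_{\rm II}^{\,2-\nu}<1-\delta,\qquad
\lambda_{\rm III}>\lambda_* .
\]
\end{theorem}

\begin{theorem}\label{nobranch}
Let $r>1$.

(i) For $\nu=2$ and any $p\ge2$, every solution has $\lambda>\lambda_*$.

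(ii) If $p$ is sufficiently large, there is no continuous function
$\nu\mapsto\lambda(\nu)$ on $[1,2]$ such that each $\lambda(\nu)$ is the scaling
factor of a solution associated with $(\nu,r,p)$.
\end{theorem}

Part (i) is a bound of the kind familiar from the real a priori bounds for
critical circle maps \cite{Sw}. What we need is that it persists for $\nu<2$ in
the form of Lemma \ref{wedge} below.

\begin{theorem}\label{unique}
Let $r>1$ and $1\le\nu<2$. For all sufficiently large $p$ there is exactly one
solution with $\lambda^{2-\nu}\le\eta$. If $\nu>1$, it satisfies
$r^p\lambda^{r\nu-1}\to1$ as $p\to\infty$. If $\nu=1$, there is no other
solution.
\end{theorem}

We borrow one estimate from \cite{E} without proof. It is the case $\nu=1$ of a
bound proved in Section 4 of that paper and recalled at the beginning of its
Section 7: for $\nu=1$ and $p\ge2$, every solution satisfies
\begin{equation}
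\lambda^{r-1}\le(1+\lambda)^{-p}.
\label{epstein}
\end{equation}
It is not used in the proof of Theorem \ref{three}.

\section{An operator with prescribed $\lambda$}

From now on $r>1$, $\nu\in[1,2]$, and $p\ge2$ is an integer. For
$\lambda\in(0,1)$ we put
\[
Y=\lambda^{1-\nu}\in[1,1/\lambda],\qquad\hbox{so that}\qquad
\lambda Y=\lambda^{2-\nu}.
\]
We call $\psi$ {\it admissible} if $\psi\in\EE(\lambda,a)$ for some $a\in(0,1)$
and $\psi(-y)\le\lambda^{-r\nu}$ for $0\le y<Y$. When $\nu=2$, values at $y=Y$
are understood as limits from the left.

The next lemma is essentially contained in \cite[Section 6.1]{E}. We give the
proof because here $\lambda$ is not tied to $\psi$.

\begin{lemma}\label{orbit}
Let $\psi$ be admissible. There is a unique $k>0$ such that the function
$\chu(y)=k\,\psi(-y)^{1/r}$ satisfies $\chu^p(\lambda)=Y$. Put
$\zeta_j=\chu^j(\lambda)$ and $\vhi(z)=\lambda^{\nu-1}\chu^p(\lambda z)$. Then:

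(i) $\lambda=\zeta_0<\zeta_1<\dots<\zeta_p=Y<\zeta_{p+1}$, and $\chu(y)>y$ on
$[\lambda,Y]$;

(ii) $\max\{\lambda,(1-\lambda)/2\}<k<\zeta_1$, and
$\zeta_1/\lambda\ge2/(1+\lambda)$;

(iii) $\vhi$ is a Herglotz function which maps
$\Omega(-1/\lambda,\zeta_1/\lambda)$ into $\Omega(0,\zeta_1/\lambda)$, and
$\vhi(1)=1$.
\end{lemma}

\PROOF
Let $v(y)=\psi(-\min\{y,Y\})^{1/r}$ for $y\ge0$. The map
$k\mapsto(kv)^p(\lambda)$ is continuous and increases strictly from $0$ to
$\infty$, so it takes the value $Y$ exactly once. Orbits of an increasing map are
monotone, and $Y>\lambda$. Hence an orbit of $kv$ or of $\chu$ going from
$\lambda$ to $Y$ in $p$ steps stays in $[\lambda,Y]$, where the two maps agree
and are strictly increasing. This proves the existence and uniqueness of $k$ and
the ordering of the $\zeta_j$. If $\zeta_j\le y<\zeta_{j+1}$ and $y\le Y$, then
$\chu(y)\ge\zeta_{j+1}>y$. This completes (i).

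Clearly $k=\chu(0)<\zeta_1$. Admissibility gives
$Y<\zeta_{p+1}\le k\lambda^{-\nu}$, so $k>\lambda$. From $\chu(1)>1$ and
(\ref{val}) we get $k>((1-\lambda)/2)^{1/r}>(1-\lambda)/2$. The function $\chu$
is Herglotz on $\Omega(-1,1/\lambda)$, so (\ref{koebe}) gives
$\chu[\lambda,0]\ge\chu[1,0]/(1+\lambda)$. Therefore
\[
\zeta_1\ge{k+\lambda\chu(1)\over1+\lambda}\ge{2\lambda\over1+\lambda}.
\]

Finally, if $-1<\lambda z<\zeta_1$, then $\chu^j(\lambda z)\in(0,\zeta_{j+1})$
for $1\le j\le p$. Thus $\vhi(z)$ is defined, and
$0<\vhi(z)<\zeta_{p+1}/Y\le k/\lambda<\zeta_1/\lambda$.
\QED

For admissible $\psi\in\EE_\lambda$ we define
\begin{equation}
m=m(\lambda,\psi)=\psi(\vhi(0))\in(0,1),\qquad
R_\lambda\psi={1\over m}\,\psi\circ\vhi .
\label{R}
\end{equation}
By Lemma \ref{orbit} and item 3 of Section 2, $\vhi$ maps
$\Omega(-1/\lambda,2/(1+\lambda))$ into itself. Hence
$R_\lambda\psi\in\EE_\lambda$. Since $\vhi$ is positive at real points,
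\begin{equation}
(R_\lambda\psi)(-y)\le1/m\qquad(0\le y<1/\lambda).
\label{Rbound}
\end{equation}
We call $(\lambda,\psi)$ a {\it presolution} if $\psi\in\EE_\lambda$ is
admissible and $R_\lambda\psi=\psi$. We also put
\begin{equation}
D(y)={y\,\chu'(y)\over\chu(y)}=-{y\,\psi'(-y)\over r\,\psi(-y)} .
\label{D}
\end{equation}

\begin{lemma}\label{presol}
(i) For a presolution, $\psi$ extends to an element of
$\EE(\lambda,\lambda/\zeta_1)$, and
\begin{equation}
m=\vhi'(1)=\prod_{j=0}^{p-1}D(\zeta_j).
\label{prod}
\end{equation}
(ii) The solutions are exactly the presolutions with $m=\lambda^{r\nu}$, with
$z_1=k/Y$.
\end{lemma}

\PROOF
The iterates of $\vhi$ converge to $1$ in $\Omega(-1/\lambda,\zeta_1/\lambda)$,
so the identity $\psi=m^{-n}\psi\circ\vhi^n$ provides the extension.
Differentiating $\psi\circ\vhi=m\psi$ at $1$ gives $m=\vhi'(1)$. The product
formula follows from $\chu'(\zeta_j)=D(\zeta_j)\zeta_{j+1}/\zeta_j$ and
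$\zeta_p/\zeta_0=\lambda^{-\nu}$.

A presolution with $m=\lambda^{r\nu}$ satisfies (\ref{sol}) with
$a=(1+\lambda)/2$, and $0<k/Y<1$. Conversely, take a solution. For real $z$, the
argument of $\psi$ on the right of (\ref{sol}) is positive. Hence
$\psi\le\lambda^{-r\nu}$ on $(-1/\lambda,0]$, and $\psi$ is admissible. At $z=1$,
(\ref{sol}) gives $\chu^p(\lambda)=Y$, so $z_1Y$ is the number $k$ of Lemma
\ref{orbit}. Iterating (\ref{sol}) extends $\psi$ as above, and Lemma
\ref{orbit}(ii) shows that $\psi\in\EE_\lambda$. At $z=0$, (\ref{sol}) gives
$m=\lambda^{r\nu}$.
\QED

We shall also use the factorization
\begin{equation}
(R_\lambda\psi)(z)=f(\chu(\lambda z)),\qquad
f={1\over m}\,\psi\circ G,\qquad G=\lambda^{\nu-1}\chu^{p-1}.
\label{fact}
\end{equation}
As in Lemma \ref{orbit}(iii), $G$ is Herglotz on $\Omega(-1,\zeta_2)$ and maps
this domain into $\Omega(0,\zeta_1/\lambda)$. Moreover $G(\zeta_1)=1$ and
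$G(\lambda)=\zeta_{p-1}/Y$. Hence $f$ is anti-Herglotz on $\Omega(-1,B)$ for some
$B>\zeta_1$, with $f(k)=1$ and $f(\zeta_1)=0$. For a presolution we may take
$B=\zeta_2$, by Lemma \ref{presol}(i).

\begin{lemma}\label{general}
Let $\psi\in\EE_\lambda$ be admissible.

(i) If $\lambda\le1/8$, then $(R_\lambda\psi)(-y)\le10\,r\lambda^{-\nu}$ for
$0\le y<1/\lambda$.

(ii) If $\lambda\ge1/2$, then $m\le12/13$.
\end{lemma}

\PROOF
(i) Since $\chu(-\lambda y)>0$, (\ref{fact}) and (\ref{koebe}) give
\[
(R_\lambda\psi)(-y)\le f(0)=\zeta_1\,|f[0,\zeta_1]|
\le\zeta_1(1+k)\,|f[k,\zeta_1]|={(1+k)\,\zeta_1\over\zeta_1-k}.
\]
By (\ref{val}), $\psi(-\lambda)\ge1+\lambda/3$. Hence
$\zeta_1/k=\psi(-\lambda)^{1/r}\ge1+\lambda/(4r)$, and
$\zeta_1/(\zeta_1-k)\le5r/\lambda$. Also $1+k\le2Y$. This proves (i).

(ii) We have $\vhi(0)\ge\lambda^{\nu-1}k>\lambda^2$. With $a=(1+\lambda)/2$,
\[
m\le\psi(\lambda^2)\le{1-\lambda^2\over1-a\lambda^2}
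={2(1+\lambda)\over1+(1+\lambda)^2}\le{12\over13}.
\]
\QED

\section{Bounds on the multiplier}

Throughout this section $(\lambda,\psi)$ is a presolution. If $\lambda\le1/8$,
Lemma \ref{orbit}(ii) gives $\zeta_1>1/4$. By Lemma \ref{presol}(i), the measure
$\pi$ in (\ref{pi}) then satisfies
\begin{equation}
{\rm supp}\,\pi\subset[-\lambda,4\lambda]\subset[-1/8,1/2].
\label{supp}
\end{equation}
Taking $a=4\lambda$ in (\ref{der}), we obtain
\begin{equation}
D(y)\ge{y\over10\,r\,(1+y)}\qquad(0<y<1/\lambda,\ \ \lambda\le1/8).
\label{Dlow}
\end{equation}
In particular $D(\lambda)\ge\lambda/(50r)$, and $D(\zeta_j)\ge1/(50r)$ for
$1\le j\le p-1$.

\subsection{Bounds depending on $p$}

\begin{lemma}\label{expo}
(i) If $\lambda\le1/8$, then $m\ge\lambda\,(50r)^{-p}$.

(ii) If $\lambda^{2-\nu}\le\eta$, then $m\le\lambda\,r^{-p/2}$.
\end{lemma}

\PROOF
Part (i) follows from (\ref{prod}) and the bounds just obtained. In case (ii) we
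have $\lambda\le\lambda Y\le\eta$. For $0<y\le Y$, (\ref{der}) gives
\[
D(y)\le{y\over1+y}\cdot{1+\eta\over r\,(1-\eta)}={y\over1+y}\,r^{-1/2}.
\]
Insert this in (\ref{prod}), recalling that $\zeta_0=\lambda$.
\QED

\subsection{A bound independent of $p$}

\begin{lemma}\label{wedge}
If $\lambda\le1/8$ and $\lambda^{2-\nu}\ge1-\delta$, then
$m\ge\delta\lambda^\nu/(200r)$. If moreover $\lambda\le\lambda_*$, then
$m>\lambda^{r\nu}$.
\end{lemma}

\PROOF
{\it Step 1: $\chu$ is steep near $1/\lambda$.} Let $0<t<1$ and
$x=\chu(-t)\in(0,k)$. Since $\psi=R_\lambda\psi$, differentiating (\ref{fact}) at
$z=-t/\lambda$ gives
\begin{equation}
r\,D(t/\lambda)=t\,{|f'(x)|\over f(x)}\,\chu'(-t).
\label{w1}
\end{equation}
Put $\theta=1-1/r$. By (\ref{pi}) and (\ref{supp}),
\[
\psi(t)\le2(1-t),\qquad
|\psi'(t)|=\int{(1-s)\,d\pi(s)\over(1-st)^2}\ge{32\over81}>{1\over3}.
\]
Hence
\begin{equation}
\chu'(-t)={k\over r}\,\psi(t)^{-\theta}\,|\psi'(t)|\ge{k\over6r}\,(1-t)^{-\theta}.
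\label{w2}
\end{equation}
The function $f$ is anti-Herglotz on $\Omega(-1,\zeta_2)$ and vanishes at
$\zeta_1$. The first inequality in (\ref{koebe}), with $x'=\zeta_1$ and $y=x$,
gives
\begin{equation}
{|f'(x)|\over f(x)}\ge{\zeta_2-\zeta_1\over(\zeta_2-x)(\zeta_1-x)}
\ge{1\over\zeta_1}\Big(1-{\zeta_1\over\zeta_2}\Big).
\label{w3}
\end{equation}
By (\ref{Dlow}),
\[
\log{\zeta_2\over\zeta_1}=\int_\lambda^{\zeta_1}D(y)\,{dy\over y}
\ge\int_{1/8}^{1/4}{dy\over10\,r\,(1+y)}\ge{1\over100\,r},
\]
so $1-\zeta_1/\zeta_2\ge1/(200r)$. By (\ref{val}),
$k/\zeta_1=\psi(-\lambda)^{-1/r}\ge1-\lambda\ge1/2$. Combining these bounds with
(\ref{w1})--(\ref{w3}), we get
\[
D(t/\lambda)\ge{t\,(1-t)^{-\theta}\over2400\,r^3}.
\]
Since $(2\delta)^{-\theta}=9600\,r^3$ and $1-2\delta\ge1/2$, it follows that
\begin{equation}
D(y)\ge2\qquad\hbox{for}\quad y_0:={1-2\delta\over\lambda}\le y<{1\over\lambda}.
\label{w4}
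\end{equation}

\medskip\noindent
{\it Step 2: the last step of the orbit is long.} The hypothesis
$\lambda Y\ge1-\delta$ gives $\lambda\le y_0\le(1-\delta)Y$. Suppose that
$\zeta_{p-1}>y_0$. By Lemma \ref{orbit}(i) and (\ref{w4}),
\[
\log{Y\over y_0}>\log{\chu(\zeta_{p-1})\over\chu(y_0)}
\ge2\log{\zeta_{p-1}\over y_0},
\]
so that $\zeta_{p-1}^2<y_0Y$. This last inequality is also true if
$\zeta_{p-1}\le y_0$. In both cases
$\zeta_{p-1}\le Y\sqrt{1-\delta}\le(1-\delta/2)Y$, that is,
\begin{equation}
G(\zeta_1)-G(\lambda)\ge\delta/2 .
\label{w5}
\end{equation}

\medskip\noindent
{\it Step 3: conclusion.} The function $G$ is Herglotz on $\Omega(-1,\zeta_2)$.
The second inequality in (\ref{koebe}) gives
$G[\lambda,\zeta_1]\le(1+\zeta_1)\,G'(\zeta_1)$. With (\ref{w5}) and
$1+\zeta_1\le2Y$, this yields $\zeta_1G'(\zeta_1)\ge\delta/(4Y)$. Therefore
\[
m=\vhi'(1)=G'(\zeta_1)\,\lambda\,\chu'(\lambda)
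=\zeta_1G'(\zeta_1)\,D(\lambda)
\ge{\delta\over4Y}\cdot{\lambda\over50r}={\delta\lambda^\nu\over200\,r}.
\]
If $\lambda\le\lambda_*$, then
$\lambda^{(r-1)\nu}\le\lambda^{r-1}\le\delta/(400r)$, and so
$m\ge2\lambda^{r\nu}$.
\QED

\section{Existence of three solutions}

In this section $1\le\nu<2$, so that $Y<1/\lambda$.

\subsection{A truncated operator}

The function $R_\lambda\psi$ need not be admissible. We therefore truncate the
operator and check afterwards that the truncation is inactive. This device is due
to Mestel and Osbaldestin \cite{MO} and is used in \cite{E}, with a different
truncation. For a related use of a free scaling parameter, see \cite{GW}.

Let $a=(1+\lambda)/2$ and $\psi_*(z)=(1-z)/(1-az)$. Then $\psi_*\in\EE_\lambda$
and $\psi_*(-Y)<1/a<\lambda^{-r\nu}$. For $\psi\in\EE_\lambda$ define
\[
P_\lambda\psi=t\psi+(1-t)\psi_* ,
\]
where $t$ is the largest number in $[0,1]$ for which
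$(P_\lambda\psi)(-Y)\le\lambda^{-r\nu}$. Thus $P_\lambda\psi$ is admissible, and
$P_\lambda\psi=\psi$ if $\psi$ is admissible. Put
\[
F_\lambda=R_\lambda\circ P_\lambda:\EE_\lambda\to\EE_\lambda,\qquad
\Delta(\lambda,\psi)=m(\lambda,P_\lambda\psi)-\lambda^{r\nu}.
\]

Using (\ref{pi}) and the increasing affine map of $[0,1]$ onto $[-\lambda,a]$, we
identify every $\EE_\lambda$ with the set $K$ of probability measures on $[0,1]$.
This set is convex, and compact in the weak topology.

The maps $(\lambda,\psi)\mapsto F_\lambda\psi$ and $\Delta$ are continuous on
$(0,1)\times K$. Indeed, convergence in $(0,1)\times K$ implies locally uniform
convergence of the functions $\psi$ in the limiting domain, which contains $-Y$.
Hence $t$ is continuous. The number $k$ is continuous, being the root of a
continuous equation which is strictly monotone in $k$. So $m$ is continuous, and
the functions $F_\lambda\psi$ converge uniformly near $0$. This implies
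convergence of the moments of the corresponding measures, hence convergence in
$K$.

\begin{lemma}\label{inactive}
Suppose that $F_\lambda\psi=\psi$, and that $\Delta(\lambda,\psi)\ge0$ or
$\lambda\le\lambda_*$. Then $(\lambda,\psi)$ is a presolution.
\end{lemma}

\PROOF
We have $\psi=R_\lambda(P_\lambda\psi)$. If $\Delta\ge0$, then
$\psi(-Y)\le\lambda^{-r\nu}$ by (\ref{Rbound}). If $\lambda\le\lambda_*$, then
$\psi(-Y)\le10r\lambda^{-\nu}\le\lambda^{-r\nu}$ by Lemma \ref{general}(i). In
both cases $P_\lambda\psi=\psi$.
\QED

We call $\lambda$ {\it positive} if $\Delta(\lambda,\psi)>0$ for every fixed
point $\psi$ of $F_\lambda$, and {\it negative} if $\Delta(\lambda,\psi)<0$ for
every such $\psi$.

\begin{lemma}\label{between}
Let $0<\alpha<\beta<1$. If one of $\alpha,\beta$ is positive and the other is
negative, there is a solution with $\alpha<\lambda<\beta$.
\end{lemma}

\PROOF
Let $s=1$ if $\alpha$ is positive, and $s=-1$ otherwise. Let $\Pi$ be the nearest
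point projection of ${\bf R}$ onto $[\alpha,\beta]$. By the Schauder--Tikhonov
theorem, the map
\[
(\lambda,\psi)\mapsto
\big(\Pi(\lambda+s\Delta(\lambda,\psi)),\ F_\lambda\psi\big)
\]
has a fixed point in $[\alpha,\beta]\times K$. At this point, $\lambda=\alpha$
would imply $s\Delta\le0$, and $\lambda=\beta$ would imply $s\Delta\ge0$. Both
contradict the hypothesis. Hence $\alpha<\lambda<\beta$ and $\Delta=0$. By Lemmas
\ref{inactive} and \ref{presol}(ii), we have found a solution.
\QED

\subsection{Proof of Theorem \ref{three}}

Let $p\ge\max\{2,\ C_r/(2-\nu)\}$. The first two of the following four statements
hold for every $\nu\in[1,2)$.

\medskip\noindent
(a) {\it The number $\lambda_2=\eta^{1/(2-\nu)}$ is negative.} The condition on
$p$ gives $\lambda_2^{\,r\nu-1}>r^{-p/2}$. A fixed point of $F_{\lambda_2}$ with
$\Delta\ge0$ would be a presolution, by Lemma \ref{inactive}. Lemma
\ref{expo}(ii) would then give $m\le\lambda_2r^{-p/2}<\lambda_2^{\,r\nu}$, a
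contradiction.

\medskip\noindent
(b) {\it Any $\lambda_1<\min\{\lambda_2,\lambda_*\}$ with
$\lambda_1^{\,r\nu-1}<(50r)^{-p}$ is positive.} This follows from Lemmas
\ref{inactive} and \ref{expo}(i).

\medskip\noindent
(c) {\it If $\nu\ge\nu_1$, the numbers $\lambda_3=(1-\delta)^{1/(2-\nu)}$ and
$\lambda_*$ are positive.} Indeed $\lambda_2<\lambda_3\le\lambda_*$, so Lemmas
\ref{inactive} and \ref{wedge} apply to both numbers.

\medskip\noindent
(d) {\it Any $\lambda_4\in[1/2,1)$ with $\lambda_4^{2r}>12/13$ is negative.} This
follows from Lemma \ref{general}(ii).

\medskip
By Lemma \ref{between}, each of the disjoint intervals $(\lambda_1,\lambda_2)$,
$(\lambda_2,\lambda_3)$ and $(\lambda_*,\lambda_4)$ contains the scaling factor
of a solution. For the first of them, Lemma \ref{expo}(ii) with
$m=\lambda^{r\nu}$ gives $\lambda^{r\nu-1}\le r^{-p/2}$. The other inequalities
in the theorem restate the positions of the second and third intervals.
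\QED

\section{Absence of a continuous branch}

We prove Theorem \ref{nobranch}. By Lemmas \ref{presol} and \ref{wedge}, for
$\nu\in[1,2]$ no solution satisfies both
\begin{equation}
\lambda\le\lambda_*\qquad\hbox{and}\qquad\lambda^{2-\nu}\ge1-\delta .
\label{forbidden}
\end{equation}
For $\nu=2$ the second condition always holds. This proves (i).

For (ii), let $\lambda^\flat=\eta^{1/(2-\nu_1)}<\lambda_*$. Take $p\ge2$ so large
that
\[
(\lambda^\flat)^{2r-1}>r^{-p/2},\qquad
(\lambda^\flat)^{r-1}>(1+\lambda^\flat)^{-p}.
\]
Suppose that $\lambda(\nu)$ is a continuous function as in the statement. By
(\ref{epstein}), $\lambda(1)<\lambda^\flat$.

For $1\le\nu\le\nu_1$ we have $(\lambda^\flat)^{2-\nu}\le\eta$, so by Lemma
\ref{expo}(ii) no solution has $\lambda=\lambda^\flat$. Hence
$\lambda(\nu_1)<\lambda^\flat<\lambda_*$.

For $\nu_1\le\nu\le2$, the value $\lambda=\lambda_*$ satisfies (\ref{forbidden}),
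so no solution has $\lambda=\lambda_*$. Hence $\lambda(2)<\lambda_*$, which
contradicts (i).
\QED

\section{The smallest solution as $p\to\infty$}

We prove Theorem \ref{unique}. Fix $r>1$ and $\nu\in[1,2)$. The letters $c,C$ and
the symbol $O$ refer to positive constants depending only on $r$ and $\nu$, and
$p$ is assumed large.

Call a solution {\it small} if $\lambda^{2-\nu}\le\eta$. A small solution exists
by (a) and (b) of Section 6.2 and Lemma \ref{between}. When $\nu=1$,
(\ref{epstein}) shows that every solution is small for large $p$. It remains to
prove that there is only one small solution, and to find its asymptotics.

\subsection{Logarithmic coordinates}

By Lemma \ref{expo}(ii), every small solution satisfies
\[
\lambda\le\lambda Y\le\varepsilon:=e^{-cp}.
\]
Write $\psi(z)=(1-z)e^{h(z)}$ with $h(0)=0$. By (\ref{pi}) and (\ref{supp}), $h$
is holomorphic and $|h|\le C\varepsilon$ on the disk $|z|\le16Y$. Put
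\[
L=\log\lambda,\qquad b=\log k,\qquad t_j=\log\zeta_j,\qquad
g(t)={1\over r}\log(1+e^t).
\]
The definition of the $\zeta_j$ and (\ref{prod}) become
\begin{equation}
\begin{gathered}
t_0=L,\qquad t_{j+1}=b+g(t_j)+\alpha_j\quad(0\le j<p),\qquad t_p=(1-\nu)L,\\
r\nu L=\sum_{j=0}^{p-1}\log g'(t_j)+\beta,
\end{gathered}
\label{system}
\end{equation}
where
\[
\alpha_j={1\over r}\,h(-\zeta_j),\qquad
\beta=\sum_{j=0}^{p-1}\log\big(1-(1+\zeta_j)\,h'(-\zeta_j)\big).
\]
Cauchy's estimates give $\alpha_j=O(\varepsilon)$ and $\beta=O(p\varepsilon)$.

Suppose that $\nu>1$. Then $t_p\ge cp$, and
$t_p\le b+g(t_p)+O(\varepsilon)$ gives $b\ge(1-1/r)\,t_p-C$. Since $t_j>b$ for
$j\ge1$, the numbers $e^{-t_j}$, $j\ge1$, are exponentially small in $p$. Now
$\log g'(t)=-\log r-\log(1+e^{-t})$, so (\ref{system}) gives
$(r\nu-1)L=-p\log r+o(1)$. This is the asymptotic formula of the theorem.

\subsection{Comparison of two small solutions}

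Take two small solutions, and mark the objects belonging to the second with a
tilde. For any quantity $X$ write $\dot X=\tilde X-X$. Put
\[
\sigma=|\dot L|+|\dot b|+\max_j|\dot t_j|,\qquad
\omega=\max_j|\dot\alpha_j| .
\]

\begin{lemma}\label{linear}
$\sigma\le C\,(p\,\omega+|\dot\beta|)$.
\end{lemma}

\PROOF
By the mean value theorem, $\dot t_{j+1}=\dot b+\gamma_j\dot t_j+\dot\alpha_j$,
with $0<\gamma_j<1/r$ and $\gamma_0\le\varepsilon$. Hence, for $1\le j\le p$,
\[
\dot t_j=A_j\dot b+B_j\dot L+O(\omega),\qquad
1\le A_j\le{r\over r-1},\qquad 0<B_j\le\varepsilon\,r^{1-j}.
\]
The condition $\dot t_p=(1-\nu)\dot L$ gives $\dot b=-\kappa\dot L+O(\omega)$,
where $\kappa=(\nu-1+B_p)/A_p\in[0,2]$.

The derivative of $\log g'$ lies in $(0,1)$. So the last equation in
(\ref{system}) gives $r\nu\dot L=\sum_{j<p}c_j\dot t_j+\dot\beta$, with
$0<c_j<1$. Substituting the expressions above,
\[
\Big(r\nu-c_0-\sum_{j=1}^{p-1}c_jB_j+\kappa\sum_{j=1}^{p-1}c_jA_j\Big)\dot L
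=O(p\,\omega)+\dot\beta .
\]
The bracket is at least $r-1-C\varepsilon\ge(r-1)/2$. This bounds $\dot L$, and
then $\dot b$ and the $\dot t_j$.
\QED

A first application of the lemma gives $\sigma\le Cp\varepsilon$. In particular
$1/2\le\tilde Y/Y\le2$, and we can define
\[
d=\sup_{|z|\le8Y}|\tilde h(z)-h(z)|\le C\varepsilon .
\]
By Cauchy's estimates, $\omega\le C(d+\varepsilon\sigma)$ and
$|\dot\beta|\le Cp\,(d+\varepsilon\sigma)$. A second application of the lemma
gives, for large $p$,
\begin{equation}
\sigma\le Cp\,d .
\label{sigmad}
\end{equation}

\begin{lemma}\label{contract}
$d\le Cp\,\varepsilon\,(d+\sigma)$.
\end{lemma}

\PROOF
We may assume $d+\sigma>0$. We interpolate holomorphically between the two
solutions and apply Schwarz's lemma in the interpolation parameter.

Let $\mu>0$ be a small constant, depending only on $r$ and $\nu$, and let
$W=\mu/(d+\sigma)$. For large $p$ we have $W\ge2$. For complex $w$ with
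$|w|\le W$, put
\[
h_w=h+w\dot h,\qquad b_w=b+w\dot b,\qquad L_w=L+w\dot L,
\]
and define
\begin{gather*}
\psi_w(z)=(1-z)\,e^{h_w(z)},\qquad
\chu_w(y)=\exp\Big(b_w+{\log(1+y)+h_w(-y)\over r}\Big),\\
y_j(z)=\chu_w^{\,j}(e^{L_w}z),\qquad
\vhi_w(z)=e^{(\nu-1)L_w}\,y_p(z).
\end{gather*}
We have $|h_w|\le2\mu$ on $|z|\le8Y$. Hence $h_w'=O(\mu/Y)$ and
$h_w''=O(\mu/Y^2)$ on $|z|\le4Y$. Also $|b_w-b|\le\mu$ and $|L_w-L|\le\mu$.

Let $|z|\le8Y$. Then $y_0(z)=O(\varepsilon)$, and therefore
\[
\log y_1(z)=t_1+O(\mu),\qquad\log y_1(z)-\log y_1(0)=O(\varepsilon).
\]
For $1\le j<p$, consider the map $t\mapsto b_w+g(t)+h_w(-e^t)/r$ on the disk
$|t-t_j|\le1/2$. It sends $t_j$ to $t_{j+1}+O(\mu)$. Its derivative has modulus
at most $1/r+O(\mu)$, which is at most $(1+1/r)/2<1$ if $\mu$ is small. By
induction, for $\mu$ small enough and $1\le j\le p$,
\[
\log y_j(z)=t_j+O(\mu),\qquad\log y_j(z)-\log y_j(0)=O(\varepsilon),
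\]
with constants independent of $j$. In particular $\vhi_w(z)=1+O(\mu)$ and
$\vhi_w(z)-\vhi_w(0)=O(\varepsilon)$.

Now define
\[
N_w(z)=\log{(\psi_w\circ\vhi_w)'(z)\over(\psi_w\circ\vhi_w)'(0)},
\qquad N_w(0)=0 .
\]
By the chain rule, $N_w(z)$ is the increment of $\log\psi_w'$ from $\vhi_w(0)$ to
$\vhi_w(z)$, plus the increments of $\log\chu_w'$ from $y_j(0)$ to $y_j(z)$ for
$0\le j<p$. From
\[
\psi_w'(z)=-e^{h_w(z)}\big(1-(1-z)h_w'(z)\big),\qquad
\chu_w'(y)=\chu_w(y)\,{1-(1+y)h_w'(-y)\over r\,(1+y)},
\]
we see that $\psi_w''/\psi_w'$ is bounded near $1$, that $\chu_w''/\chu_w'$ is
bounded near $0$, and that $y\,\chu_w''(y)/\chu_w'(y)$ is bounded for
$|\log y-t_j|\le1/2$, $1\le j<p$. So each of the $p+1$ increments is
$O(\varepsilon)$, and
\[
|N_w(z)|\le Cp\,\varepsilon\qquad(|z|\le8Y,\ |w|\le W).
\]
Since $N_w(z)$ is holomorphic in $w$, Schwarz's lemma gives
\begin{equation}
|N_1(z)-N_0(z)|\le Cp\,\varepsilon/W\le Cp\,\varepsilon\,(d+\sigma).
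\label{N}
\end{equation}

By (\ref{sol}), $N_0=\log(\psi'/\psi'(0))$ and
$N_1=\log(\tilde\psi'/\tilde\psi'(0))$. These identities hold near $0$, hence on
the whole disk $|z|\le8Y$. Using $\psi(1)=0$ and $\psi(0)=1$, we get
\[
e^{h(z)}={\int_0^1\exp N_0\big(1+s(z-1)\big)\,ds\over\int_0^1\exp N_0(s)\,ds},
\]
and similarly for $\tilde h$ and $N_1$. As $N_0$ and $N_1$ are uniformly small,
$d\le C\sup|N_1-N_0|$. The lemma now follows from (\ref{N}).
\QED

Lemma \ref{contract} and (\ref{sigmad}) give $d\le Cp^2e^{-cp}\,d$. For large $p$
this forces $d=0$, and then $\sigma=0$. Hence $\tilde\lambda=\lambda$,
$\tilde k=k$ and $\tilde\psi=\psi$. This completes the proof of Theorem
\ref{unique}.
\QED

\end{document}
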